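# Selective separability is not productive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC two countable regular M-separable (selectively separable) spaces whose product is not M-separable. This settles the product problem of Bella, Bonanzinga, Matveev and Tkachuk, for which only consistent counterexamples were known. The spaces are explicit, their topologies are analytic, and all their finite powers are M-separable. We also answer a question of Dow: Martin's Axiom with $\mathfrak c>\aleph_2$ implies that there are two countable regular Fréchet spaces whose product is not M-separable.

## 1. Introduction

A space $X$ is **M-separable**, or *selectively separable*, if for every sequence $(D_m)_{m\in\omega}$ of dense sets there are finite sets $F_m\subseteq D_m$ whose union is dense. The notion is due to Scheepers [13].

The space is **wH-separable** [8], also called mH-separable, if for every *decreasing* sequence of dense sets the $F_m$ can be chosen so that each nonempty open set meets all but finitely many $F_m$. This implies M-separability. Indeed, apply it to the sets $\bigcup_{i\ge m}D_i$, and assign each point of $F_m$ to some $D_i$ with $i\ge m$ that contains it. Each $D_i$ receives finitely many points.

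### The product problem

Bella, Bonanzinga, Matveev and Tkachuk [5] asked in 2008 whether the product of two M-separable spaces is M-separable. The known counterexamples all need extra axioms. They were obtained under CH by Babinkostova [1] and by Barman and Dow [3], and under $\mathfrak b=\mathfrak d$ by Repovš and Zdomskyy [10]. Further consistent examples come from [8, 9, 15].

In the other direction, Repovš and Zdomskyy proved two preservation theorems.

- In the Laver model, the product of two countable H-separable spaces is M-separable [11]. H-separability is defined like wH-separability, but for arbitrary sequences of dense sets.
- In the Miller model, if $Z$ is separable metrizable and $C_p(Z)$ is M-separable, then its product with every countable M-separable space is M-separable [12].

They asked whether it is consistent that the product of any two countable M-separable spaces is M-separable, and called this question central to the area [12, Question 1.2(1)]. They asked the same for wH-separable factors [11, Question 1.2(1)]. In 2025 Dow described the problem as "very much open" [7].

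We answer both questions negatively. A topology on a countable set $X$ is *analytic* if it is an analytic subset of $2^X$.

**Theorem A (ZFC).** *There are countable zero-dimensional Hausdorff spaces $X_A$, for $A\subseteq\omega$, with analytic topologies, such that for all $n\ge1$ and $A_1,\dots,A_n\subseteq\omega$ the following are equivalent:*

1. *$X_{A_1}\times\dots\times X_{A_n}$ is M-separable;*
2. *$X_{A_1}\times\dots\times X_{A_n}$ is wH-separable;*
3. *$A_1\cap\dots\cap A_n$ is infinite.*

**Corollary (ZFC).**

(a) *There are two, and in fact $\mathfrak c$ many, countable regular spaces such that all finite powers of each are wH-separable, but no product of two different ones is M-separable.*

(b) *For every $n\ge1$ there is a countable regular space $X$ such that $X^n$ is M-separable and $X^{n+1}$ is not.*

*Proof.* For (a), let $A$ range over an almost disjoint family of size $\mathfrak c$.

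For (b), partition $\omega$ into infinite sets $R_0,\dots,R_n$, and let $X$ be the topological sum of the spaces $X_{\omega\setminus R_i}$. Any $n$ of the sets $\omega\setminus R_i$ have infinite intersection, while all $n+1$ have empty intersection. M-separability is preserved by finite sums and by clopen subspaces, so Theorem A applies. ∎

### Fréchet factors

Every separable Fréchet space is M-separable [3]. Consider the statement

> (F) The product of any two countable regular Fréchet spaces is M-separable.

It holds under PFA and in the Cohen model [4], under OCA (see [7, §1]), and in the standard models of $\mathrm{MA}(\sigma\text{-linked})$ [7]. So the factors of a ZFC counterexample cannot both be Fréchet.

Statement (F) fails under CH [3]. Bardyla, Maesano and Zdomskyy [2] showed that it fails in a model of $\mathrm{MA}+\mathfrak c=\aleph_2$. Dow [7] showed that it fails in specially constructed models of MA with arbitrarily large continuum. He asked whether $\mathrm{MA}+\mathfrak c>\aleph_2$ outright refutes (F) [7, Question 1]. We show that it does.

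Recall that a space is $\alpha_1$ if, for any countably many sequences converging to a point, one sequence converging to that point almost contains them all.

**Theorem B.** *Assume $\mathrm{MA}+\mathfrak c>\aleph_2$. There are two countable zero-dimensional Hausdorff Fréchet $\alpha_1$-spaces whose product is not M-separable.*

Together with the CH example, this shows that $\mathrm{MA}+(\mathrm F)$ implies $\mathfrak c=\aleph_2$.

Sections 2 and 3 are independent of each other.

## 2. Proof of Theorem A

Let $Q=\{q_0,q_1,\dots\}$ be a countable dense subset of the Cantor set $2^\omega$, enumerated without repetition, and let $P=2^\omega\setminus Q$. Let $C$ be the countable set of continuous functions $2^\omega\to\mathbb Z_2$. Every $\mathbb Z_2$-valued function on a finite subset of $2^\omega$ extends to a member of $C$.

Our starting point is $C$ with the topology of pointwise convergence on $P$. This is a standard kind of non-M-separable space (compare [5, 13]), and the reason is that its open sets have no control over values on $Q$. We add coordinates that allow an open set to prescribe many values on $Q$, up to a small number of errors. This approximate control restores M-separability. Prescriptions of very different sizes never conflict, because the smaller ones fit within the error allowance of the larger. So the original obstruction reappears in a product whose factors use different sizes.

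### 2.1. The spaces

Define integers recursively for $j\in\omega$ by
$$e_j=j\sum_{h<j}N_h,\qquad N_j=j(je_j+1).$$

A **constraint of order $j$** is a partial function from $Q$ to $\mathbb Z_2$ whose domain has at most $N_j$ elements. The empty function is allowed.

For $A\subseteq\omega$, let $\Sigma_A$ be the set of sequences $p=(p_j)_{j\in\omega}$ such that $p_j$ is a constraint of order $j$ and $\{j:p_j\ne\emptyset\}$ is a finite subset of $A$. This set is countable. Give it the topology inherited from the product of the discrete sets of constraints.

A $\mathbb Z_2$-valued function $u$ whose domain contains $Q$ **obeys** $p$ if
$$\bigl|\{s\in\operatorname{dom}p_j:u(s)\ne p_j(s)\}\bigr|\le e_j\quad\text{for every }j.$$

Define
$$X_A=\{(p,r)\in\Sigma_A\times C:\ r\text{ obeys }p\}.$$
Since $P$ is dense in $2^\omega$, the map $(p,r)\mapsto(p,r{\restriction}P)$ is an injection of $X_A$ into $\Sigma_A\times\mathbb Z_2^P$. Give $X_A$ the induced topology. It is a countable zero-dimensional Hausdorff space.

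**Lemma 1.**

(a) *Every $p\in\Sigma_\omega$ is obeyed by some $u:Q\to\mathbb Z_2$.*

(b) *Let $p^1,\dots,p^n\in\Sigma_\omega$. Suppose that $p^i_j=\emptyset$ for all $i$ and all $j<n$, and that for every $j$ at least one of $p^1_j,\dots,p^n_j$ is empty. Then there are $u^i:Q\to\mathbb Z_2$ obeying $p^i$ such that $u^1+\dots+u^n=0$.*

*Proof.* (a) Put $u(s)=p_j(s)$ for the least $j$ with $s\in\operatorname{dom}p_j$. Put $u(s)=0$ if there is no such $j$. Then $u$ can disagree with $p_j$ only on $\bigcup_{h<j}\operatorname{dom}p_h$, which has at most $e_j$ elements.

(b) If $s$ belongs to none of the sets $\operatorname{dom}p^i_j$, put $u^i(s)=0$ for all $i$. Otherwise let $j$ be least with $s\in\bigcup_i\operatorname{dom}p^i_j$. Put $u^i(s)=p^i_j(s)$ for those $i$ for which this is defined. At least one index $i$ remains, so we can choose the remaining values to make the sum zero.

Now $u^i$ can disagree with $p^i_j$ only on $\bigcup_{h<j}\bigcup_{i'}\operatorname{dom}p^{i'}_h$. If $p^i_j\ne\emptyset$, then $j\ge n$, so this set has at most $n\sum_{h<j}N_h\le e_j$ elements. ∎

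**Lemma 2.** *Suppose that $u:Q\to\mathbb Z_2$ obeys $p\in\Sigma_A$. Let $E\subseteq Q$ be finite, and let $\varphi$ be a finite partial function from $P$ to $\mathbb Z_2$. Then there is $r\in C$ extending $\varphi\cup(u{\restriction}E)$ with $(p,r)\in X_A$.*

*Proof.* Choose $r\in C$ that extends $\varphi$ and agrees with $u$ on the finite set $E\cup\bigcup_j\operatorname{dom}p_j$. ∎

For the rest of the section fix $A_1,\dots,A_n$, and put $X=\prod_{i=1}^nX_{A_i}$. We write its points as $x=(p^i,r^i)_{i=1}^n$, and set $\bar p=(p^1,\dots,p^n)$.

A **cylinder of length $J$** is a nonempty subset of $\prod_i\Sigma_{A_i}$ obtained by specifying $p^i_j$ for all $i$ and all $j<J$. A **type** is a tuple $t=(O,B_1,\dots,B_k,\varepsilon)$ in which

- $O$ is a cylinder;
- $k\ge1$, and $B_1,\dots,B_k$ are pairwise disjoint nonempty clopen subsets of $2^\omega$;
- $\varepsilon=(\varepsilon_{il})$ is an $n\times k$ matrix over $\mathbb Z_2$.

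There are countably many types. Put $K_t=B_1\times\dots\times B_k$. For $\bar z\in K_t$, put
$$W_t(\bar z)=\{x\in X:\ \bar p\in O\text{ and }r^i(z_l)=\varepsilon_{il}\text{ for all }i,l\}.$$
The sets $W_t(\bar z)$ with $\bar z\in K_t\cap P^k$ form a base of $X$. They are nonempty by Lemmas 1(a) and 2. We shall also use $W_t(\bar z)$ when some coordinates of $\bar z$ lie in $Q$; it need not be open then.

A set $U\subseteq X$ is open if and only if for every $x\in U$ there are $t$ and $\bar z\in K_t\cap P^k$ with $x\in W_t(\bar z)\subseteq U$. For fixed $x$ and $t$, this last condition is Borel in $(U,\bar z)$. Analytic sets are closed under projections, countable unions and countable intersections, so the topology is analytic.

### 2.2. Infinite intersection implies wH-separability

Assume that $\bigcap_iA_i$ is infinite. Let $D_0\supseteq D_1\supseteq\cdots$ be dense subsets of $X$.

**Lemma 3.** *For every type $t$ there is a finite set $S_t\subseteq Q$ with the following property: if $\bar z\in K_t$ has no coordinate in $S_t$, then $W_t(\bar z)$ meets every $D_m$.*

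*Proof.* Suppose that this fails for $t=(O,B_1,\dots,B_k,\varepsilon)$, where $O$ has length $J$. Choose $j\in\bigcap_iA_i$ with $j\ge\max(n,k,J)$, and let $M=ne_j+1$.

Applying the failure $M$ times, choose $\bar z^1,\dots,\bar z^M\in K_t$ such that each $W_t(\bar z^a)$ misses some $D_m$, and no point of $Q$ occurs in two of these tuples. Since the $D_m$ decrease, there is a single $m$ with
$$W_t(\bar z^a)\cap D_m=\emptyset\qquad(1\le a\le M).\tag{1}$$

Let $Z$ be the set of all coordinates of these tuples. Then $|Z|\le kM\le N_j$. Define $\varphi^i:Z\to\mathbb Z_2$ by $\varphi^i(z)=\varepsilon_{il}$ for $z\in Z\cap B_l$. Thus $\varphi^i{\restriction}(Z\cap Q)$ is a constraint of order $j$. Consider the open set
$$G=\bigl\{x\in X:\ \bar p\in O,\ \ p^i_j=\varphi^i{\restriction}(Z\cap Q),\ \ r^i\supseteq\varphi^i{\restriction}(Z\cap P)\ \text{ for all }i\bigr\}.$$
The conditions on $\bar p$ can be met because $j\ge J$ and $j\in\bigcap_iA_i$. By Lemmas 1(a) and 2, $G$ is nonempty. Choose $x\in G\cap D_m$.

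Since each $r^i$ obeys $p^i$, the set
$$\{z\in Z:\ r^i(z)\ne\varphi^i(z)\text{ for some }i\}$$
is a subset of $Q$ with at most $ne_j<M$ elements. Each of its elements occurs in only one of the $M$ tuples. Hence some $\bar z^a$ contains none of them. Then $x\in W_t(\bar z^a)$, contradicting (1). ∎

Fix a type $t$. The tuples with no coordinate in $S_t$ form an open subset of the compact metrizable space $K_t$. Write this subset as an increasing union of compact sets $K_{t,m}$, $m\in\omega$.

For each $x\in X$, the set $\{\bar z\in K_t:x\in W_t(\bar z)\}$ is open, because the functions $r^i$ are continuous on all of $2^\omega$. By Lemma 3, these sets cover $K_{t,m}$ as $x$ ranges over $D_m$. By compactness there is a finite $F_{t,m}\subseteq D_m$ that meets $W_t(\bar z)$ for every $\bar z\in K_{t,m}$.

Enumerate the types as $t_0,t_1,\dots$, and put
$$F_m=\bigcup_{h\le m}F_{t_h,m}\subseteq D_m.$$
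If $\bar z\in K_t\cap P^k$, then $\bar z$ has no coordinate in $S_t$, so $\bar z\in K_{t,m}$ for all large $m$. Therefore the basic open set $W_t(\bar z)$ meets $F_m$ for all large $m$. This proves that $X$ is wH-separable, which is the implication (3)⇒(2). The implication (2)⇒(1) was noted in the introduction.

### 2.3. Finite intersection implies failure of M-separability

The next lemma is a form of the familiar trick of alternating between even and odd intervals.

**Lemma 4.** *For each $m$, let $G_m\subseteq2^\omega$ be an open set containing $q_0,\dots,q_m$. Then there are $z_0,z_1\in P$, not necessarily distinct, such that every $G_m$ contains $z_0$ or $z_1$.*

*Proof.* Put $m_0=0$, $m_1=1$ and $V_{-2}=V_{-1}=2^\omega$. At step $k\ge0$ we have $m_k<m_{k+1}$ and $q_{m_k}\in V_{k-2}$. Choose a clopen set $V_k$ with
$$q_{m_k}\in V_k\subseteq\Bigl(V_{k-2}\cap\bigcap_{m_k\le m<m_{k+1}}G_m\Bigr)\setminus\{q_h:h<m_k\}.$$
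Then choose $m_{k+2}>m_{k+1}$ with $q_{m_{k+2}}\in V_k$.

By compactness there are $z_0\in\bigcap_kV_{2k}$ and $z_1\in\bigcap_kV_{2k+1}$. Neither belongs to $Q$. If $m_k\le m<m_{k+1}$, then $z_{k\bmod2}\in V_k\subseteq G_m$. ∎

Assume that $\bigcap_iA_i$ is finite. Choose $J\ge n$ larger than all its elements. Let $Y$ be the clopen set of all $x\in X$ with $p^i_j=\emptyset$ for all $i$ and all $j<J$. For $x\in X$ write $s_x=r^1+\dots+r^n\in C$, and define
$$D_m=(X\setminus Y)\cup\{x\in Y:\ s_x(q_0)=\dots=s_x(q_m)=0\}.$$

*Each $D_m$ is dense.* Let $x=(p^i,r^i)_i\in Y$, and let $W_t(\bar z)$ be a basic neighbourhood of $x$. The sequences $p^i$ satisfy the hypotheses of Lemma 1(b), because each $j\ge J$ lies outside some $A_i$. Take functions $u^i$ as in that lemma. By Lemma 2, there are $\tilde r^i\in C$ that obey $p^i$, agree with $r^i$ at the coordinates of $\bar z$, and agree with $u^i$ at $q_0,\dots,q_m$. Then $(p^i,\tilde r^i)_i\in W_t(\bar z)\cap D_m$.

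*No selection of finite sets is dense.* Let $F_m\subseteq D_m$ be finite. The set
$$G_m=\{z\in2^\omega:\ s_x(z)=0\text{ for all }x\in F_m\cap Y\}$$
is open and contains $q_0,\dots,q_m$. Take $z_0,z_1\in P$ from Lemma 4, and put
$$U=\{x\in Y:\ s_x(z_0)=s_x(z_1)=1\}.$$
This set is open. It is nonempty: take all constraints empty, $r^1\equiv1$, and the other $r^i\equiv0$. If $x\in F_m\cap Y$, then $s_x$ vanishes at $z_0$ or at $z_1$, so $x\notin U$. Thus $U$ misses $\bigcup_mF_m$.

Hence $X$ is not M-separable. This proves (1)⇒(3) and completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Assume $\mathrm{MA}+\mathfrak c>\aleph_2$. As in [2, 7], we refine two topologies on $\omega$ recursively while protecting chosen convergent sequences. Dow keeps the two families of protected sequences apart with a specially forced gap. We use an $\omega_2$-chain in $\mathcal P(\omega)/\mathrm{fin}$ instead. The first topology takes its convergent sequences from the ideal generated by the chain, and the second takes them from the orthogonal ideal. The role of $\omega_2$ is suggested by Todorcevic's proof that OCA implies $\mathfrak b=\aleph_2$ [16].

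We use the regularity of $\mathfrak c$ and the following standard consequences of MA (see [6]). They follow from $\mathfrak p=\mathfrak c$, $\mathfrak b=\mathfrak c$ and $\mathfrak r=\mathfrak c$, respectively. Each family below consists of fewer than $\mathfrak c$ subsets of $\omega$.

- **(P)** A family whose finite intersections are infinite has an infinite pseudointersection.
- **(I)** Suppose that $L\subseteq^*U$ for all $L\in\mathcal L$ and $U\in\mathcal U$, and that one of the two families is countable. Then some $R$ satisfies $L\subseteq^*R\subseteq^*U$ for all such $L$ and $U$.
- **(S)** For any family of infinite sets, one set splits every member into two infinite parts.

A *convergent sequence* means an infinite set that is almost contained in every neighbourhood of its limit.

### 3.1. Adding clopen sets

Let $\mathcal L$ be a family of convergent sequences for a metrizable topology on $\omega$. A set $U$ **respects** $\mathcal L$ if, for each $L\in\mathcal L$, we have $L\subseteq^*U$ when $\lim L\in U$, and $L\cap U$ is finite otherwise. A set $Z$ is **$\mathcal L$-closed** if $\lim L\in Z$ whenever $L\in\mathcal L$ and $L\cap Z$ is infinite.

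The following lemma abstracts a step in [7, §3].

**Lemma 5.** *Suppose that $|\mathcal L|<\mathfrak c$ and that $Z_0,Z_1$ are disjoint $\mathcal L$-closed sets. Then some $U$ respecting $\mathcal L$ contains $Z_1$ and misses $Z_0$.*

*Proof.* For each $m$, apply (I) to the members of $\mathcal L$ with limit $m$ and a countable base at $m$. This gives a sequence $R_m$ converging to $m$ that almost contains all those members. If there are no such members, put $R_m=\emptyset$. The sets $R_m$ are almost disjoint. After finite changes, they are pairwise disjoint and every element of $R_m$ exceeds $m$.

Define $g:\omega\to2$ by recursion. If $k\in Z_i$, put $g(k)=i$. If $k\notin Z_0\cup Z_1$, put $g(k)=g(m)$ when $k\in R_m$, and put $g(k)=0$ when $k$ belongs to no $R_m$.

Let $L\in\mathcal L$ have limit $m$. Almost every $k\in L\setminus(Z_0\cup Z_1)$ satisfies $g(k)=g(m)$. If $L\cap Z_i$ is infinite, then $m\in Z_i$, so $g$ has the value $g(m)$ on $L\cap Z_i$ as well. Thus $U=g^{-1}(1)$ is as required. ∎

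### 3.2. The initial topologies and the chain

For a Boolean algebra $\mathcal B\subseteq\mathcal P(\omega)$, let $\tau(\mathcal B)$ be the topology with base $\mathcal B$. Fix a countable algebra $\mathcal B_0$ such that $(\omega,\tau(\mathcal B_0))$ is homeomorphic to the rationals.

Choose a sequence converging to each $x\in\omega$, and make these sequences pairwise disjoint by finite changes. Partition the sequence converging to $x$ into infinite sets $M_{x,n,k}$, for $n,k\in\omega$. Put
$$E_n=\bigcup_{x,k}M_{x,n,k}.$$
The sets $E_n$ are pairwise disjoint. Call $H\subseteq\omega$ **thin** if $H\cap E_n$ is finite for every $n$.

Let $(O_k)_{k\in\omega}$ list the nonempty clopen subsets of $2^\omega$. Choose an injection $h:\omega\to2^\omega$ with $h[M_{x,n,k}]\subseteq O_k$ for all $x,n,k$. Let $\mathcal C_0$ be the algebra of preimages under $h$ of clopen sets. Then $\tau(\mathcal C_0)$ is metrizable.

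By (P), there is a $\subseteq^*$-increasing sequence $(t_\xi)_{\xi<\omega_2}$ of subsets of $\omega$ with every $t_{\xi+1}\setminus t_\xi$ infinite. Enumerate the sets $M_{x,n,k}$ without repetition as $(M_i)_{i\in\omega}$. Let $\pi:\bigcup_iM_i\to\omega$ map each $M_i$ bijectively onto $\omega\setminus i$, and put $T_\xi=\pi^{-1}[t_\xi]$. Since $\pi$ is finite-to-one, the $T_\xi$ are $\subseteq^*$-increasing. Moreover,
$$(M_i\cap T_{\xi+1})\setminus T_\xi\ \text{ is infinite for all }i\text{ and }\xi.\tag{2}$$

Let $\mathcal T$ be the ideal of sets almost contained in some $T_\xi$. Let $\mathcal T^\perp$ be the ideal of sets almost disjoint from every $T_\xi$. Any $\aleph_1$ members of $\mathcal T$ are almost contained in a single $T_\eta$.

The next lemma uses Kunen's ccc argument for filling gaps (see [14]).

**Lemma 6.** *Let $\mathcal J\subseteq\mathcal T^\perp$ have size less than $\mathfrak c$. Then some $Z\subseteq\omega$ almost contains every member of $\mathcal T$ and is almost disjoint from every member of $\mathcal J$.*

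*Proof.* Consider the poset of pairs $(a,b)\in\mathcal T\times\mathcal T^\perp$ with $a\cap b=\emptyset$, where stronger conditions have larger coordinates.

Given $\aleph_1$ conditions, choose $\eta$ such that all their first coordinates are almost contained in $T_\eta$. Uncountably many of them have the same finite sets $a\setminus T_\eta$ and $b\cap T_\eta$. For two such conditions $(a,b)$ and $(a',b')$,
$$a\cap b'\cap T_\eta=a\cap b\cap T_\eta=\emptyset,\qquad (a\cap b')\setminus T_\eta=(a'\cap b')\setminus T_\eta=\emptyset.$$
So any finitely many of them have their coordinatewise union as a common extension. In particular, the poset is ccc.

A condition $(a,b)$ has the extensions $(a\cup(T_\xi\setminus b),\,b)$ and $(a,\,b\cup(J\setminus a))$, for $\xi<\omega_2$ and $J\in\mathcal J$. Hence each of the requirements $T_\xi\subseteq^*a$ and $J\subseteq^*b$ defines a dense set. There are $\aleph_2+|\mathcal J|<\mathfrak c$ of these sets. Take a filter meeting all of them, and let $Z$ be the union of its first coordinates. ∎

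### 3.3. Approximations

An **approximation** is a quadruple $(\mathcal B,\mathcal C,\mathcal I,\mathcal J)$ of families of size less than $\mathfrak c$ such that:

- (i) $\mathcal B\supseteq\mathcal B_0$ and $\mathcal C\supseteq\mathcal C_0$ are Boolean subalgebras of $\mathcal P(\omega)$;
- (ii) $\mathcal I\subseteq\mathcal T$ consists of $\tau(\mathcal B)$-convergent sequences, and $\mathcal J\subseteq\mathcal T^\perp$ consists of $\tau(\mathcal C)$-convergent sequences;
- (iii) for all nonempty $W\in\mathcal C$, all $x,n\in\omega$ and all $\eta<\omega_2$, there is $I\in\mathcal I$ with limit $x$ such that $(I\cap W\cap E_n)\setminus T_\eta$ is infinite.

An *extension* is an approximation that is larger in each coordinate, not necessarily strictly. The quadruple
$$\bigl(\mathcal B_0,\ \mathcal C_0,\ \{M_i\cap T_{\xi+1}:i\in\omega,\ \xi<\omega_2\},\ \emptyset\bigr)$$
is an approximation. For (iii), use (2) and the inclusion $M_{x,n,k}\subseteq h^{-1}[O_k]\cap E_n$.

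The union of an increasing chain of fewer than $\mathfrak c$ approximations is an approximation. We may always add to $\mathcal I$ or $\mathcal J$ a sequence allowed by (ii). We may also adjoin to $\mathcal B$ any set respecting $\mathcal I$, since (iii) is unaffected. Lemma 5 applies to $\mathcal I$ and to $\mathcal J$, through the metrizable topologies $\tau(\mathcal B_0)$ and $\tau(\mathcal C_0)$.

**Lemma 7.** *Let $y\in\omega$ and $\xi<\omega_2$, and let $H$ be thin. Every approximation has an extension containing sets $U\in\mathcal B$ and $V\in\mathcal C$ such that*
$$y\in U\cap V,\qquad V\cap T_\xi\subseteq\{y\},\qquad U\cap V\cap H\subseteq\{y\}.$$

*Proof.* Take $Z$ from Lemma 6 for $\mathcal J$. After a finite change, $T_\xi\cup\{y\}\subseteq Z$. Every member of $\mathcal I$ is almost contained in $Z$, so $\omega\setminus Z$ and $\{y\}$ are disjoint $\mathcal I$-closed sets. Lemma 5 gives $U$ respecting $\mathcal I$ with $y\in U\subseteq Z$.

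Let $\mathcal F$ be the family of all infinite sets of the form
$$(I\cap W\cap E_n)\setminus T_\eta\qquad(I\in\mathcal I,\ W\in\mathcal C,\ n\in\omega,\ \xi\le\eta<\omega_2).$$
Then $|\mathcal F|<\mathfrak c$, and every member of $\mathcal F$ is almost contained in $Z\setminus(H\cup T_\xi)$. By (S), choose $R$ splitting every member of $\mathcal F$. Put
$$w=\{y\}\cup\bigl((R\cap Z)\setminus(H\cup T_\xi)\bigr).$$
Every subset of $Z$ is $\mathcal J$-closed. So Lemma 5 gives $V$ respecting $\mathcal J$ with $V\cap Z=w$. The three required relations hold, and $V$ splits every member of $\mathcal F$.

Adjoin $U$ to $\mathcal B$ and $V$ to $\mathcal C$. Conditions (i) and (ii) persist. Every nonempty member of the enlarged $\mathcal C$ contains $W\cap V$ or $W\setminus V$ for some nonempty $W$ in the old $\mathcal C$. Since $V$ splits every member of $\mathcal F$, condition (iii) holds for $\eta\ge\xi$, and hence for all $\eta$. ∎

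**Lemma 8.** *Let $S\subseteq\omega$ and $x\notin S$.*

(a) *Every approximation has an extension in which either $S$ contains a member of $\mathcal I$ with limit $x$, or $x$ is outside the $\tau(\mathcal B)$-closure of $S$.*

(b) *The same holds with $\mathcal J$ and $\mathcal C$ in place of $\mathcal I$ and $\mathcal B$.*

*Proof.* (a) Taking closures in the current topology $\tau(\mathcal B)$, put
$$S'=\bigcup_{T\in\mathcal T}\overline{S\cap T}.$$
We have $S\subseteq S'$, because $\mathcal T$ contains the finite sets.

If $x\in\overline{S\cap T}$ for some $T\in\mathcal T$, apply (P) to $\{U\cap S\cap T:x\in U\in\mathcal B\}$. This gives a sequence inside $S\cap T$ converging to $x$, which we add to $\mathcal I$.

Suppose that $x\notin S'$. We claim that $S'$ is $\mathcal I$-closed. Let $I\in\mathcal I$ meet $S'$ in an infinite set. For each $s\in I\cap S'$, choose $T^s\in\mathcal T$ with $s\in\overline{S\cap T^s}$. Choose $\eta$ such that $T^s\subseteq^*T_\eta$ for all these $s$. If such an $s$ lies in $S$, then $s\in S\cap I$. Otherwise $s$ is an accumulation point of $S\cap T^s$, and hence of $S\cap T_\eta$. Therefore
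$$\lim I\in\overline{I\cap S'}\subseteq\overline{S\cap(T_\eta\cup I)}\subseteq S',$$
which proves the claim. Lemma 5 now gives a set respecting $\mathcal I$ that contains $x$ and misses $S'$. Adjoin it to $\mathcal B$.

(b) Suppose that $(W\cap S)\setminus T_\xi$ is infinite whenever $x\in W\in\mathcal C$ and $\xi<\omega_2$. By (P), these sets have an infinite pseudointersection $J\subseteq S$. It converges to $x$ and belongs to $\mathcal T^\perp$, so we add it to $\mathcal J$.

Otherwise $W\cap S\subseteq^*T_\xi$ for some such $W$ and $\xi$. Apply Lemma 7 with $y=x$ and $H=\emptyset$. In the extension, the neighbourhood $W\cap V$ of $x$ has finite intersection with $S$. The topology is Hausdorff and $x\notin S$, so $x$ is outside the closure of $S$. ∎

### 3.4. The recursion

Build an increasing chain of approximations of length $\mathfrak c$, taking unions at limit stages. Perform each of the following $\mathfrak c$ tasks at some stage.

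1. For each thin $H$, choose $y\notin H$ and apply Lemma 7 with $\xi=0$.
2. For each $S\subseteq\omega$ and $x\notin S$, apply both parts of Lemma 8.
3. For each $x\in\omega$ and each sequence $(L_k)_{k\in\omega}$ of infinite subsets of $\omega$, do the following.
   - Suppose that all $L_k$ belong to $\mathcal T$ and converge to $x$ in $\tau(\mathcal B)$. Choose $T_\eta$ almost containing them all. Apply (I) to $\{L_k:k\in\omega\}$ and $\{T_\eta\}\cup\{U\in\mathcal B:x\in U\}$, and add the resulting set to $\mathcal I$.
   - Suppose that all $L_k$ belong to $\mathcal T^\perp$ and converge to $x$ in $\tau(\mathcal C)$. Apply (I) to $\{L_k:k\in\omega\}$ and $\{\omega\setminus T_\eta:\eta<\omega_2\}\cup\{V\in\mathcal C:x\in V\}$, and add the resulting set to $\mathcal J$.

Now let $\mathcal B,\mathcal C,\mathcal I,\mathcal J$ denote the unions along the whole chain. Put $X=(\omega,\tau(\mathcal B))$ and $Y=(\omega,\tau(\mathcal C))$. Both spaces are zero-dimensional and Hausdorff, and (i)–(iii) still hold.

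*Both spaces are Fréchet.* Suppose that $x\in\overline S\setminus S$ in $X$. Then $x$ was in the closure of $S$ at every stage. By task 2, $S$ contains a member of $\mathcal I$ converging to $x$. The same argument applies to $Y$ and $\mathcal J$.

*Both spaces are $\alpha_1$.* By the previous paragraph, every convergent sequence of $X$ contains a member of $\mathcal I$, so none lies in $\mathcal T^\perp$. By (P), every set outside $\mathcal T$ has an infinite subset in $\mathcal T^\perp$. Hence every convergent sequence of $X$ belongs to $\mathcal T$. Similarly, no convergent sequence of $Y$ has an infinite subset in $\mathcal T$, so every convergent sequence of $Y$ belongs to $\mathcal T^\perp$. A sequence that converges in a final topology converges at every stage. Task 3 therefore gives the $\alpha_1$ property.

*The product is not M-separable.* Let $D_n=\{(k,k):k\in E_n\}$. Take nonempty $U\in\mathcal B$ and $V\in\mathcal C$, and a point $x\in U$. By (iii), some $I\in\mathcal I$ with limit $x$ meets $V\cap E_n$ in an infinite set. Since $I\subseteq^*U$, we get $U\cap V\cap E_n\ne\emptyset$. Thus each $D_n$ is dense in $X\times Y$.

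Let $F_n\subseteq D_n$ be finite. Then $H=\{k:(k,k)\in\bigcup_nF_n\}$ is thin. By task 1 there are nonempty $U\in\mathcal B$ and $V\in\mathcal C$ with $U\cap V\cap H=\emptyset$. So $U\times V$ misses $\bigcup_nF_n$. This proves Theorem B. ∎

**Remark.** The proof uses Martin's Axiom only for posets in which every uncountable set has an uncountable centered subset. By [7, Theorem 4.1], this hypothesis cannot be replaced by $\mathrm{MA}(\sigma\text{-linked})$.
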